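\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[On resolvent bilinear forms: a short proof]{On the moments of resolvent
bilinear forms for non-centered random matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dzz}{\boldsymbol{\delta}_z}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
Let $Q_n(z)=(\Sigma_n\Sigma_n^*-zI_N)^{-1}$, where
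$$
\Sigma_n=n^{-1/2}D_n^{1/2}X_n\tilde D_n^{1/2}+A_n
$$
is the sum of an $N\times n$ noise with a separable variance profile and a
deterministic matrix. Hachem, Loubaton, Najim and Vallet showed that if the
entries of $X_n$ have $8p$ moments, then $u^*Q_n(z)v$ lies within
$\mathcal O(n^{-1/2})$ of its deterministic equivalent in $L^{2p}$, with a
constant polynomial in $|z|$ and $1/\dist(z,\R^+)$. We give a short proof of
their theorem from the resolvent identity and the Efron--Stein inequality.
The proof yields explicit constants, requires nothing of $A_n$, and uses only
$2p+2$ moments, an exponent which cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
Let $X_n$ be an $N\times n$ matrix of independent standardized complex random
variables, and put
\begin{equation}\label{eq:model}
\Sigma_n=Y_n+A_n\ ,\qquad Y_n=\frac1{\sqrt n}\,D_n^{1/2}X_n\tilde D_n^{1/2}\ .
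\end{equation}
Here $A_n$, $D_n=\diag(d_i;\,i\le N)$ and
$\tilde D_n=\diag(\tilde d_j;\,j\le n)$ are deterministic, and
$d_i,\tilde d_j\ge0$. We are interested in $u^*Q_n(z)v$, where $u,v\in\C^N$
are deterministic and
$$
Q_n(z)=(\Sigma_n\Sigma_n^*-zI_N)^{-1}\ ,\qquad z\in\C-\R^+\ ,\quad
\R^+=[0,\infty)\ .
$$

Hachem, Loubaton, Najim and Vallet \cite[Theorem 1.1]{HLNV} bounded the
moments of $u^*(Q_n-T_n)v$, where $T_n$ is the deterministic matrix defined
below. Their proof removes the columns of $\Sigma_n$ one by one. As a column
carries part of $A_n$ with it, many cross terms appear, and these are
controlled by Burkholder's inequality, by moment bounds for quadratic forms and
by a lemma going back to Girko. The stability of the equations defining $T_n$
then comes from lower bounds on three determinants, which rely on a tightness
argument and on Schwarz's lemma.

Several other approaches to such bilinear forms have appeared since. He,
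Knowles and Rosenthal \cite{HKR} expand the resolvent of a Hermitian matrix in
its individual entries, and stress that this method does not see the mean of
the matrix; see also Erd\H{o}s, Kr\"uger and Schr\"oder \cite{EKS}. These local
laws reach much finer spectral scales, but they assume that all moments are
finite and they lose a factor $n^\varepsilon$. Bigot and Male \cite{BM} allow
any mean and any variance profile when the entries are Gaussian. Louart
\cite{Lou}, and Stark and D\"ornemann \cite{SD}, obtain the rate $n^{-1/2}$
from four moments for real centered matrices, with $z$ in a fixed compact set.

The aim of this note is to prove the full theorem of \cite{HLNV} by a short
and elementary argument.

\subsection*{Assumptions and deterministic equivalents}
The dimension $N$ is a function of $n$.

\begin{assump}\label{ass:X}
For each $n$, the entries $X^n_{ij}$ of $X_n$ are independent, with
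$\E X^n_{ij}=0$ and $\E|X^n_{ij}|^2=1$.
\end{assump}

\begin{assump}\label{ass:D}
The numbers $\ell=\sup_nN/n$, $d_{\max}=\sup_n\|D_n\|$ and
$\tilde d_{\max}=\sup_n\|\tilde D_n\|$ are finite.
\end{assump}

The Stieltjes transform of a finite nonnegative measure $\nu$ on $\R^+$ is the
function $z\mapsto\int(t-z)^{-1}\nu(dt)$. By \cite{HLN}, for given $N$ and $n$
exactly one pair $(\delta,\tilde\delta)$ of such transforms satisfies
\begin{equation}\label{eq:fundamental}
\delta(z)=\frac1n\tr D_nT_n(z)\ ,\qquad
\tilde\delta(z)=\frac1n\tr\tilde D_n\tilde T_n(z)\ ,\qquad z\in\C-\R^+\ ,
\end{equation}
where
\begin{align*}
T_n(z)&=\Big(-z(I_N+\tilde\delta(z)D_n)
 +A_n(I_n+\delta(z)\tilde D_n)^{-1}A_n^*\Big)^{-1},\\
\tilde T_n(z)&=\Big(-z(I_n+\delta(z)\tilde D_n)
 +A_n^*(I_N+\tilde\delta(z)D_n)^{-1}A_n\Big)^{-1}.
\end{align*}
This fact serves only to define $T_n$. No estimate is taken from \cite{HLN} or
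\cite{HLNV}.

\subsection*{Statement of the main result}
Write $\dzz=\dist(z,\R^+)$, and $\|\xi\|_q=(\E|\xi|^q)^{1/q}$ for a random
variable $\xi$.

\begin{theo}\label{th:main}
Let \ref{ass:X} and \ref{ass:D} hold, and let $p\ge1$ be an integer for which
$$
L=\sqrt{(1+\ell)\,d_{\max}\,\tilde d_{\max}}\ \sup_{n,i,j}\|X^n_{ij}\|_{2p+2}
$$
is finite. Then for all $n$, all $z\in\C-\R^+$ and all deterministic
$u,v\in\C^N$,
\begin{equation}\label{eq:main}
\big\|u^*(Q_n(z)-T_n(z))v\big\|_{2p}\ \le\
\frac{200\,p}{\sqrt n\ \dzz}\bigg(1+\frac{2L\sqrt{|z|}}{\dzz}\bigg)^{8}
\|u\|\,\|v\|\ .
\end{equation}
\end{theo}

\begin{rem}
{\em The theorem of \cite{HLNV}.} Since $(1+st)^2\le(1+s^2)(1+t^2)$,
inequality \eqref{eq:main} gives
$$
\E\big|u^*(Q_n(z)-T_n(z))v\big|^{2p}\le\frac1{n^p}\,\Phi_p(|z|)\,
\Psi_p\Big(\frac1{\dzz}\Big)\|u\|^{2p}\|v\|^{2p}
$$
with the polynomials $\Phi_p(x)=(200p)^{2p}(1+4L^2x)^{8p}$ and
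$\Psi_p(y)=y^{2p}(1+y^2)^{8p}$. This is the conclusion of
\cite[Theorem 1.1]{HLNV}. The hypotheses made there imply ours: they ask in
addition for identically distributed entries with $8p$ moments, for a bound on
$\|A_n\|$, and for positive lower bounds on $N/n$, $N^{-1}\tr D_n$ and
$n^{-1}\tr\tilde D_n$.
\end{rem}

\begin{rem}\label{rem:sharp}
{\em The moment condition.} The rate $n^{-1/2}$ in $L^{2p}$ can fail if $2p+2$
is replaced by any smaller exponent. This is shown in Appendix
\ref{app:sharp}, which is independent of the rest of the paper.
\end{rem}

\subsection*{The method and its sources}
We keep from \cite{HLNV} the splitting of the error into a fluctuation, a bias
and a deterministic term. We apply it to the usual Hermitian dilation of
$\Sigma_n$, and we resample one entry where \cite{HLNV} removes a column. A
single second-order resolvent identity then handles the first two terms.

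For the fluctuation, we apply the Efron--Stein inequality to successive powers
of the bilinear form, in the spirit of \cite{BBLM}. Inequalities of this type
have been used for related forms in \cite{EK,GHLZ}. The point here is to
arrange by symmetry that the new entry is larger in modulus than the old one.
The size of the perturbation is then bounded by a variable independent of the
resolvent, so that no truncation and no martingale is needed.

The computation of the bias is the entrywise expansion of \cite{KKP,HKR},
stopped at its first term. We obtain it by exchanging an entry with its copy,
as is customary in Stein's method \cite{Cha}.

For the deterministic term, we compare two points of the upper half-plane
through the ratio $|\lambda-\gamma|/\sqrt{\im\lambda\,\im\gamma}$. This ratio
was used for covariance matrices by Louart and Couillet (in early versions of
\cite{Lou}) and by Chouard \cite[Section 6.3]{Cho}. It is a function of the
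hyperbolic distance, whose role in such fixed point equations is well known
\cite{HRS,Erd}. As in \cite{HT,HLNV}, the case of a large error is settled by
a trivial bound.

\subsection*{Contents}
Section \ref{sec:prelim} introduces the Hermitian model, states three
propositions about it, and deduces Theorem \ref{th:main}. Sections
\ref{sec:fluct}, \ref{sec:bias} and \ref{sec:stab} prove one proposition each.

\section{Notations, preliminary results and outline of the proof}
\label{sec:prelim}

\subsection{Notations}
We write $\ii=\sqrt{-1}$, and $(e_a)$ for the canonical basis. A norm without
subscript is the Euclidean norm or the associated operator norm. For a complex
random variable, $\var F=\E|F|^2-|\E F|^2$. The index $n$ and the argument $z$
are omitted from now on.

\subsection{Two classical results}

\begin{lemma}\label{lem:ward}
Let $H$ be Hermitian and let $\Lambda=\diag(\lambda_a)$, with
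$\im\lambda_a\ge1$ for all $a$. Then $K=(H-\Lambda)^{-1}$ exists, $\|K\|\le1$,
and for every vector $y$,
$$
\im(y^*Ky)=\sum_a(\im\lambda_a)\,|(Ky)_a|^2
=\sum_a(\im\lambda_a)\,|(K^*y)_a|^2\ .
$$
\end{lemma}

\begin{proof}
The first two claims follow from $|\im(y^*(H-\Lambda)y)|\ge\|y\|^2$, and the
last one from $K-K^*=K^*(\Lambda-\Lambda^*)K=K(\Lambda-\Lambda^*)K^*$.
\end{proof}

\begin{lemma}[Efron--Stein inequality]\label{lem:ES}
Let $F$ be a bounded complex measurable function of finitely many independent
complex variables $(\xi_k)$. Let $(\xi'_k)$ be an independent copy of
$(\xi_k)$, and let $F_k$ be the value of $F$ when $\xi_k$ is replaced by
$\xi'_k$. Then
$$
\var F\ \le\ \frac12\sum_k\E|F_k-F|^2\ \le\
\sum_k\E\Big[|F_k-F|^2\,\mathbf 1_{\{|\xi_k|\le|\xi'_k|\}}\Big]\ .
$$
\end{lemma}

\begin{proof}
The first inequality is that of \cite{ES,Ste}, applied to the real and
imaginary parts of $F$. The second holds because exchanging $\xi_k$ and
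$\xi'_k$ changes neither the joint law of the variables nor $|F_k-F|$.
\end{proof}

\subsection{A Hermitian model}\label{sec:herm}
Let $B$ be any deterministic Hermitian $m\times m$ matrix. Let $W=(w_{ab})$ be
a random Hermitian $m\times m$ matrix with zero diagonal, whose entries above
the diagonal are independent and satisfy, for some $\kappa\ge1$,
\begin{equation}\label{eq:moments}
\E w_{ab}=0\ ,\qquad \|w_{ab}\|_{2p+2}\le\frac{\kappa}{\sqrt m}\ .
\end{equation}
Put $s_{ab}=\E|w_{ab}|^2$, so that $\sum_bs_{ab}\le\kappa^2$. For an
$m\times m$ matrix $K$, let
$$
S(K)=\diag\Big(\sum_bs_{ab}K_{bb}\ ;\ 1\le a\le m\Big)\ .
$$
We shall compare three matrices. The first two are
$$
G=(B+W-\ii I)^{-1}\qquad\text{and}\qquad R=(B-\Gamma)^{-1}\ ,\quad
\Gamma=\diag(\gamma_a)=\ii I+S(\E G)\ .
$$
Lemma \ref{lem:ward} gives $\im G_{bb}\ge0$, hence $\im\gamma_a\ge1$. The third
is a deterministic matrix $M$, assumed to satisfy
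\begin{equation}\label{eq:dyson}
M=(B-\Lambda)^{-1}\ ,\qquad \Lambda=\diag(\lambda_a)=\ii I+S(M)\ ,\qquad
\im\lambda_a\ge1\ \text{ for all }a\ .
\end{equation}
By Lemma \ref{lem:ward}, each of $G$, $R$ and $M$ has norm at most one.

\subsubsection*{Resampling one entry}
The letter $k$ always stands for a pair $(a,b)$ with $1\le a<b\le m$. Write
$W=\sum_kV_k$, where $V_k=w_{ab}e_ae_b^*+w_{ba}e_be_a^*$. Let
$W'=(w'_{ab})=\sum_kV'_k$ be an independent copy of $W$, and put
$$
\Delta_k=V'_k-V_k\ ,\qquad t_k=\|\Delta_k\|=|w'_{ab}-w_{ab}|\ ,\qquad
G^{(k)}=(B+W+\Delta_k-\ii I)^{-1}\ .
$$
Then $\|G^{(k)}\|\le1$, and the resolvent identity gives
\begin{equation}\label{eq:expand}
G^{(k)}-G\ =\ -G\Delta_kG^{(k)}\ =\
-G\Delta_kG+G\Delta_kG^{(k)}\Delta_kG\ .
\end{equation}
For $y\in\C^m$, let $|y|_k=(|y_a|^2+|y_b|^2)^{1/2}$. We have
\begin{equation}\label{eq:local}
\|\Delta_ky\|=t_k|y|_k\ ,\qquad \|V'_ky\|=|w'_{ab}|\,|y|_k\ ,\qquad
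\sum_k|y|_k^2\le m\|y\|^2\ .
\end{equation}

\subsection{Main steps of the proof}
The following statements refer to the model of Section \ref{sec:herm}. They
bound the three terms of $G-M=(G-\E G)+(\E G-R)+(R-M)$.

\begin{prop}\label{prop:fluct}
For all deterministic unit vectors $u,v\in\C^m$,
$$
\|u^*(G-\E G)v\|_{2p}\le\frac{11\,p\,\kappa^2}{\sqrt m}\ .
$$
\end{prop}

\begin{prop}\label{prop:bias}
We have $\|\E G-R\|\le16\,\kappa^4/\sqrt m$.
\end{prop}

\begin{prop}\label{prop:stab}
We have $\|R-M\|\le4\kappa^4\,\|\E G-R\|$.
\end{prop}

Adding these bounds, we get for unit vectors $u$ and $v$
\begin{equation}\label{eq:herm}
\|u^*(G-M)v\|_{2p}\ \le\ \frac{11p\kappa^2+16\kappa^4+64\kappa^8}{\sqrt m}
\ \le\ \frac{100\,p\,\kappa^8}{\sqrt m}\ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
As $z\notin\R^+$, we can write $z=\zeta^2$ with $\zeta=x+\ii\eta$, $x\in\R$ and
$\eta>0$. Then
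\begin{equation}\label{eq:eta}
\dzz\le|z-x^2|=\eta\,|\zeta+x|\le2\eta|\zeta|\ .
\end{equation}
Take $m=N+n$ and
$$
B=\frac1\eta\begin{pmatrix}-xI_N&A\\A^*&-xI_n\end{pmatrix},\qquad
W=\frac1\eta\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad
\Lambda=\ii I+\frac\zeta\eta
\begin{pmatrix}\tilde\delta D&0\\0&\delta\tilde D\end{pmatrix}.
$$
Condition \eqref{eq:moments} holds with $\kappa=1+L/\eta$. For $t\ge0$,
$$
\im\frac{\zeta}{t-z}=\frac{\eta\,(t+|z|)}{|t-z|^2}>0\ .
$$
Thus $\zeta\delta$ and $\zeta\tilde\delta$ have nonnegative imaginary parts, so
$\im\lambda_a\ge1$ and we may define $M=(B-\Lambda)^{-1}$. Explicitly,
$$
G=\eta\begin{pmatrix}-\zeta I_N&\Sigma\\ \Sigma^*&-\zeta I_n\end{pmatrix}^{-1},
\qquad
M=\eta\begin{pmatrix}-\zeta(I_N+\tilde\delta D)&A\\
A^*&-\zeta(I_n+\delta\tilde D)\end{pmatrix}^{-1}.
$$
By the Schur complement formula, the upper left block of $G$ is $\eta\zeta Q$,
and the diagonal blocks of $M$ are $\eta\zeta T$ and $\eta\zeta\tilde T$. The
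variances are $s_{i,N+j}=s_{N+j,i}=d_i\tilde d_j/(n\eta^2)$ for $i\le N$ and
$j\le n$, and zero elsewhere. Therefore
$$
S(M)=\frac\zeta\eta\begin{pmatrix}(n^{-1}\tr\tilde D\tilde T)\,D&0\\
0&(n^{-1}\tr DT)\,\tilde D\end{pmatrix},
$$
which equals $\Lambda-\ii I$ by \eqref{eq:fundamental}. So \eqref{eq:dyson}
holds. Let $u,v\in\C^N$ be unit vectors, and complete them with $n$ zeros.
Then \eqref{eq:herm} gives
$$
\eta|\zeta|\ \|u^*(Q-T)v\|_{2p}\le
\frac{100\,p}{\sqrt n}\Big(1+\frac L\eta\Big)^8\ .
$$
By \eqref{eq:eta}, $1/(\eta|\zeta|)\le2/\dzz$ and $1/\eta\le2\sqrt{|z|}/\dzz$.
This proves \eqref{eq:main}.
\end{proof}

\section{Proof of Proposition \ref{prop:fluct}}\label{sec:fluct}

Put $f=u^*(G-\E G)v$ and $f_k=u^*(G^{(k)}-\E G)v$. The vectors $g=G^*u$ and
$h=Gv$ depend only on $W$ and have norm at most one. The two forms of
\eqref{eq:expand} give
$$
|f_k-f|\le t_k\qquad\text{and}\qquad
|f_k-f|\le t_k|g_ah_b|+t_k|g_bh_a|+t_k^2|h|_k\ .
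$$
Let $\alpha_k=|g_ah_b|^2+|g_bh_a|^2$, and note that $\sum_k\alpha_k\le1$ and
$\sum_k|h|_k^2\le m$. For an integer $1\le r\le p$, we obtain
$$
|f_k^r-f^r|^2\ \le\ r^2(|f|+t_k)^{2r-2}|f_k-f|^2\ \le\
3r^2(|f|+t_k)^{2r-2}\big(t_k^2\alpha_k+t_k^4|h|_k^2\big)\ .
$$
On the event $|w_{ab}|\le|w'_{ab}|$, the variable $t_k$ is at most
$\tau_k=2|w'_{ab}|$. Hence, by Lemma \ref{lem:ES},
$$
\var(f^r)\le3r^2\sum_k
\E\Big[(|f|+\tau_k)^{2r-2}\big(\tau_k^2\alpha_k+\tau_k^4|h|_k^2\big)\Big]\ .
$$
The bracket is a polynomial in $\tau_k$ of degree at most $2p+2$, whose
coefficients are nonnegative functions of $W$. Moreover $\tau_k$ is independent
of $W$, and $\E\tau_k^j\le\tau^j$ for $0\le j\le2p+2$, where
$\tau=2\kappa/\sqrt m$. We may therefore replace $\tau_k$ by $\tau$, and then
sum over $k$ inside the expectation. With $\sigma=\kappa^2/\sqrt m$, this gives
\begin{equation}\label{eq:var}
\var(f^r)\ \le\ 3r^2(\tau^2+m\tau^4)\,\E(|f|+\tau)^{2r-2}\ \le\
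60\,r^2\sigma^2\,\E(|f|+2\sigma)^{2r-2}\ .
\end{equation}

We now show by induction that $\|f\|_{2r}\le11r\sigma$ for $1\le r\le p$. Since
$\E f=0$, the case $r=1$ of \eqref{eq:var} reads $\E|f|^2\le60\sigma^2$. For
$r\ge2$, we have $|\E f^r|^2\le\E|f|^2\,\E|f|^{2r-2}$, and so
$$
\E|f|^{2r}=\var(f^r)+|\E f^r|^2\ \le\
120\,r^2\sigma^2\big(\|f\|_{2r-2}+2\sigma\big)^{2r-2}\ \le\ (11r\sigma)^{2r}\ .
$$
The case $r=p$ is the proposition. \qed

\section{Proof of Proposition \ref{prop:bias}}\label{sec:bias}

We have $R-G=R(G^{-1}-R^{-1})G=R(W+S(\E G))G$, where $R$ is deterministic and
$\|R\|\le1$. It is thus enough to bound the norm of $\E[(W+S(\E G))G]$.

\subsection{An exact formula}
Exchange $w_{ab}$ and $w'_{ab}$, and then use \eqref{eq:expand}:
$$
\E[V_kG]=\E[V'_kG^{(k)}]
=-\E[V'_kGV'_kG]+\E[V'_kG\Delta_kG^{(k)}\Delta_kG]\ .
$$
The terms $\E[V'_kG]$ and $\E[V'_kGV_kG]$ have vanished because $V'_k$ is
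centered and independent of $W$. Multiplying out $V'_kGV'_k$, we find
$$
\sum_k\E[V'_kGV'_k\mid W]=S(G)+J\ ,\qquad\text{where}\quad
J_{ab}=(\E w_{ab}^2)\,G_{ba}\quad(1\le a,b\le m)\ .
$$
With $Z=S(G-\E G)$, summation over $k$ therefore yields
\begin{equation}\label{eq:bias}
\E[(W+S(\E G))G]=-\E[ZG]-\E[JG]+\sum_k\E[V'_kG\Delta_kG^{(k)}\Delta_kG]\ .
\end{equation}

\subsection{Estimates of the three terms}
Let $u,v$ be deterministic unit vectors, and let $h=Gv$. The matrix $Z$ is
diagonal, and Proposition \ref{prop:fluct} with $p=1$ gives
$\|Z_{aa}\|_2\le\sum_bs_{ab}\|G_{bb}-\E G_{bb}\|_2\le11\kappa^4/\sqrt m$. Hence
$$
\E|u^*ZGv|\le\E\|Z^*u\|\le\Big(\sum_a|u_a|^2\,\E|Z_{aa}|^2\Big)^{1/2}
\le\frac{11\kappa^4}{\sqrt m}\ .
$$
For the second term,
$$
|u^*JGv|\le(\tr JJ^*)^{1/2}\le\frac{\kappa^2}m(\tr GG^*)^{1/2}
\le\frac{\kappa^2}{\sqrt m}\ .
$$
For the third, we use \eqref{eq:local}, the Cauchy--Schwarz inequality, the
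independence of $W'$ and $h$, and the bound $\|t_k\|_4\le2\kappa/\sqrt m$:
\begin{align*}
\sum_k\E|u^*V'_kG\Delta_kG^{(k)}\Delta_kh|
&\le\sum_k\E\big[\,t_k^2|u|_k\cdot|w'_{ab}|\,|h|_k\big]\\
&\le\Big(\sum_k|u|_k^2\,\E t_k^4\Big)^{1/2}
\Big(\sum_ks_{ab}\,\E|h|_k^2\Big)^{1/2}
\le\frac{4\kappa^2}{\sqrt m}\cdot\kappa\ .
\end{align*}
As $\kappa\ge1$, the matrix \eqref{eq:bias} has norm at most
$16\kappa^4/\sqrt m$. \qed

\section{Proof of Proposition \ref{prop:stab}}\label{sec:stab}

Let $\varepsilon=\|\E G-R\|$. If $\kappa^2\varepsilon>1$, the claim follows
from $\|R-M\|\le2$. Assume then that $\kappa^2\varepsilon\le1$, and put
$$
\rho=\max_a\frac{|\lambda_a-\gamma_a|}{\sqrt{\im\lambda_a\,\im\gamma_a}}\ .
$$
Since $M-R=M(\Lambda-\Gamma)R$, the Cauchy--Schwarz inequality and Lemma
\ref{lem:ward} give, for all vectors $u$ and $v$,
\begin{equation}\label{eq:contract}
\begin{split}
|u^*(M-R)v|&\le\rho\sum_a\sqrt{\im\lambda_a}\,|(M^*u)_a|\ 
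\sqrt{\im\gamma_a}\,|(Rv)_a|\\
&\le\rho\sqrt{\im(u^*Mu)\,\im(v^*Rv)}\ .
\end{split}
\end{equation}
In particular $\|M-R\|\le\rho$, and it remains to bound $\rho$.

Write $\Lambda-\Gamma=S(M-R)+S(R-\E G)$. Apply \eqref{eq:contract} with
$u=v=e_b$, and then the Cauchy--Schwarz inequality in $b$:
$$
|\lambda_a-\gamma_a|\le\rho\,\Big(\sum_bs_{ab}\im M_{bb}\Big)^{1/2}
\Big(\sum_bs_{ab}\im R_{bb}\Big)^{1/2}+\kappa^2\varepsilon\ .
$$
The first sum equals $\im\lambda_a-1$. The second is at most
$\im\gamma_a-1+\kappa^2\varepsilon\le\im\gamma_a$. Choose an index $a$ at which
the maximum $\rho$ is attained, and divide by
$\sqrt{\im\lambda_a\,\im\gamma_a}\ge1$. As
$\im\lambda_a\le1+\kappa^2\le2\kappa^2$, we get
$$
\rho\ \le\ \rho\,\sqrt{1-\frac1{\im\lambda_a}}+\kappa^2\varepsilon
\ \le\ \rho\Big(1-\frac1{4\kappa^2}\Big)+\kappa^2\varepsilon\ .
$$
Hence $\rho\le4\kappa^4\varepsilon$. This proves Proposition \ref{prop:stab},
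and with it Theorem \ref{th:main}. \qed

\appendix
\section{Proof of Remark \ref{rem:sharp}}\label{app:sharp}

Take $N=n$, $A=0$, $D=\tilde D=I$ and $z=-1$, and let the entries of $X$ be
copies of a fixed standardized variable $\xi$. Equations \eqref{eq:fundamental}
give $T=\frac{\sqrt5-1}2\,I$. Let $y$ be the first row of $\Sigma$, let
$\Sigma'$ consist of the other rows, and put $K=I+(\Sigma')^*\Sigma'$. By the
Schur complement formula and the Cauchy--Schwarz inequality,
$$
Q_{11}=\frac1{1+yK^{-1}y^*}\le\frac1{1+|y_j|^2/K_{jj}}
\qquad\text{for every }j\ .
$$
The matrix $K$ is independent of $y$, and $\mathbb P(K_{jj}\le3)\ge1/2$ by
Markov's inequality. Thus, given a row $y$ with $\max_j|y_j|^2\ge3$, we have
$Q_{11}\le1/2\le T_{11}-1/10$ with probability at least $1/2$. With
$\pi_n=\mathbb P(|\xi|^2\ge3n)$, it follows that
$$
\E|Q_{11}-T_{11}|^{2p}\ \ge\ \frac{1-(1-\pi_n)^n}{2\cdot10^{2p}}
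\ \ge\ \frac{1-e^{-n\pi_n}}{2\cdot10^{2p}}\ .
$$
If the left side is $\mathcal O(n^{-p})$, then $\pi_n=\mathcal O(n^{-p-1})$,
and therefore $\E|\xi|^q<\infty$ for every $0<q<2p+2$.

\begin{thebibliography}{99}

\bibitem{BM} J.~Bigot and C.~Male.
Freeness over the diagonal and outliers detection in deformed random matrices
with a variance profile. arXiv:1907.07753.

\bibitem{BBLM} S.~Boucheron, O.~Bousquet, G.~Lugosi and P.~Massart.
Moment inequalities for functions of independent random variables.
{\em Ann. Probab.}, 33:514--560, 2005.

\bibitem{Cha} S.~Chatterjee.
A new method of normal approximation.
{\em Ann. Probab.}, 36:1584--1610, 2008.

\bibitem{Cho} C.~Chouard.
Quantitative deterministic equivalent of sample covariance matrices with a
general dependence structure. arXiv:2211.13044.

\bibitem{ES} B.~Efron and C.~Stein.
The jackknife estimate of variance.
{\em Ann. Statist.}, 9:586--596, 1981.

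\bibitem{EK} N.~El Karoui and H.~K\"osters.
Geometric sensitivity of random matrix results: consequences for shrinkage
estimators of covariance and related statistical methods. arXiv:1105.1404.

\bibitem{Erd} L.~Erd\H{o}s.
The matrix Dyson equation and its applications for random matrices.
arXiv:1903.10060.

\bibitem{EKS} L.~Erd\H{o}s, T.~Kr\"uger and D.~Schr\"oder.
Random matrices with slow correlation decay.
{\em Forum Math. Sigma}, 7:e8, 2019.

\bibitem{GHLZ} R.~Geng, Z.~He, D.-Z.~Liu and G.~Zou.
BBP transition for deformed inhomogeneous random matrices. arXiv:2610.24796.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen.
A new application of random matrices:
$\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group.
{\em Ann. of Math.}, 162:711--775, 2005.

\bibitem{HLN} W.~Hachem, P.~Loubaton and J.~Najim.
Deterministic equivalents for certain functionals of large random matrices.
{\em Ann. Appl. Probab.}, 17:875--930, 2007.

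\bibitem{HLNV} W.~Hachem, P.~Loubaton, J.~Najim and P.~Vallet.
On bilinear forms based on the resolvent of large random matrices.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49:36--63, 2013.
arXiv:1004.3848.

\bibitem{HKR} Y.~He, A.~Knowles and R.~Rosenthal.
Isotropic self-consistent equations for mean-field random matrices.
{\em Probab. Theory Related Fields}, 171:203--249, 2018.

\bibitem{HRS} J.~W.~Helton, R.~Rashidi Far and R.~Speicher.
Operator-valued semicircular elements: solving a quadratic matrix equation
with positivity constraints.
{\em Int. Math. Res. Not.}, 2007.

\bibitem{KKP} A.~Khorunzhy, B.~Khoruzhenko and L.~Pastur.
Asymptotic properties of large random matrices with independent entries.
{\em J. Math. Phys.}, 37:5033--5060, 1996.

\bibitem{Lou} C.~Louart.
Resolvent convergence under heterogeneous second-moment profiles and
quadratic-form control. arXiv:2109.02644, version of 2026.

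\bibitem{SD} T.~Stark and N.~D\"ornemann.
Quantitative resolvent calculus for sample covariance matrices.
arXiv:2610.33087.

\bibitem{Ste} J.~M.~Steele.
An Efron--Stein inequality for nonsymmetric statistics.
{\em Ann. Statist.}, 14:753--758, 1986.

\end{thebibliography}

\end{document}
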